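# Emergent photons in a three-dimensional Rydberg atom array with full van der Waals interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

A $U(1)$ quantum spin liquid has emergent electric and magnetic fields and a gapless photon. Shah, Nambiar, Gorshkov, and Galitski proposed that a three-dimensional Rydberg array can host this phase, based on an approximate calculation that leaves a narrow window of Rabi frequencies. Here we prove that Rydberg arrays with emergent photons exist. We construct a periodic array of two-level atoms with a uniform drive, site-dependent detunings, and the untruncated $1/r^6$ interaction. At every small wave vector $\mathbf k$, it has two excitations of energy $O(|\mathbf k|)$. They are created by quasi-local, exactly divergence-free fields, whose susceptibilities have pinch points and whose correlations cannot both decay with an exponent larger than 4. The window of Rabi frequencies can span any prescribed ratio. The unit cell is very large, so the result is an existence theorem rather than an experimental design.

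## I. Introduction

In three dimensions, quantum fluctuations within a constrained set of classical states can produce the deconfined phase of a compact $U(1)$ gauge theory [1,2]. For spin models, the case for this phase rests on perturbation theory, field theory, and quantum Monte Carlo [2–4]. Proofs of a massless phase exist for Euclidean lattice gauge theories [5], where gauge symmetry and plaquette interactions are built in. They do not directly apply to a spin model that only approximates a gauge theory, because the usual stability theorems require a gap.

Shah *et al.* [6] proposed to realize this phase with Rydberg atoms on the pyrochlore lattice. There the van der Waals tails favor an ordered state, and the liquid was estimated to survive for $0.44\lesssim\Omega/V\lesssim0.55$, where $\Omega$ is the Rabi frequency and $V$ the nearest-neighbor interaction. The lower edge comes from comparing trial states in a truncated series. The upper edge comes from simulations without the tails [7]. As those authors note, the window could close in a more accurate treatment.

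Later work has studied Rokhsar–Kivelson models motivated by this array [8] and blockade gadgets for planar dimer models [9]. The rigorous constructions of Rydberg spin liquids that we know of concern gapped topological order and use an ideal blockade without tails [10].

We prove the existence of emergent photons for the Rydberg Hamiltonian itself, with all tails included and with bounds uniform in the system size. To our knowledge, this is also the first such proof for a spin-1/2 Hamiltonian with two-body interactions. We use a different geometry from Ref. [6] and allow local detunings.

In Sec. II, we state the result and describe the array. In Sec. III, we show that electric charges and magnetic monopoles occur in the ground state only in small neutral clusters. In Sec. IV, we remove these clusters from the fields and obtain the photon. We discuss limitations in Sec. V. The appendices construct the array in detail.

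## II. Realizing a $U(1)$ quantum spin liquid with Rydberg wires

The Hamiltonian is

$$
H_{\rm ryd}=-\sum_i\delta_i n_i+\sum_{i<j}\frac{C_6\,n_in_j}{|\mathbf x_i-\mathbf x_j|^6}+\frac\Omega2\sum_i\sigma_i^x,\qquad n_i=\frac{1+\sigma^z_i}{2},
\tag{1}
$$

with $C_6>0$. Our array has period 2 along each axis. We place it on a torus whose side $L$ is a large multiple of 4, and sum the interaction over periodic images. Conjugation by $\prod_i\sigma_i^z$ reverses the sign of $\Omega$, so the ground state $\psi$ is unique by the Perron–Frobenius theorem. We write $\langle\cdot\rangle$ for its expectation values and $\bar H$ for the Hamiltonian minus its ground energy $E_0$.

In the main text, $C$ and $c$ are positive absolute constants. The constants $C_*$, $c_*$, and $k_*$ may depend on the array and on $\Omega$, but not on $L$. We call $O=\sum_{r\ge0}O_r$ *quasi-local* if each $O_r$ is Hermitian, acts within distance $r+C$ of a fixed point, and obeys

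$$
\|O_r\|\le C_*(r+1)^3,\qquad \|O_r\psi\|\le C_*e^{-r}.
\tag{2}
$$

### A. Main result

**Theorem.** For every $\Gamma>1$, there are a periodic array, a frequency $\Omega_0$, and periodic detunings that are affine functions of $\Omega$, such that the following hold for all $\Omega\in[\Omega_0/\Gamma,\Omega_0]$.

1. *Photons.* For every allowed wave vector with $0<|\mathbf k|\le k_*$, there are two orthogonal eigenstates of crystal momentum $\mathbf k$ and excitation energy at most $C_*|\mathbf k|$.
2. *Pinch points.* There are periodic families of quasi-local operators $\tilde E$ and $\tilde B$, on the links and plaquettes of a cubic lattice, with $\operatorname{div}\tilde E=\operatorname{div}\tilde B=0$. Their longitudinal susceptibilities therefore vanish. Their transverse static susceptibilities are at least $c_*$ for $0<|\mathbf k|\le k_*$.
3. *Power laws.* There is no $\alpha>0$ for which the symmetrized connected correlators of $\tilde E$ and of $\tilde B$ are both $O(r^{-4-\alpha})$ uniformly in $L$.

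We take these properties as the meaning of a $U(1)$ spin liquid. The exponent 4 is that of Maxwell theory, whereas the tails alone give the exponent 6 in the polarized phase [6].

### B. The array and its link model

Divide space into unit cubes, called cells, which are alternately even and odd. The vertices $v$ of our lattice are the centers of cells and of faces. A link $\ell$ joins the center of a cell to the center of one of its faces, and points away from even cells and toward odd ones. This is a cubic lattice with every edge cut in two, so each plaquette $p$ has eight links.

Each link is represented by a dense, curved wire of atoms inside its cell. The wire is antiferromagnetically ordered except for one domain wall, which hops at first order in $\Omega$. The position of the wall encodes an integer electric field. The van der Waals field of the alternating pattern cancels, so the wall acts as a point source. Bringing wires close at chosen points then produces a Gauss law, with tails that are as small as we wish in comparison.

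To state this precisely, give each link the space $\ell^2(\mathbb Z)\otimes\mathcal K$. The electric field $E_\ell=-i\partial/\partial\theta_\ell$ acts on the first factor. The finite-dimensional space $\mathcal K$ describes internal excitations of the wire. On it acts an operator $N_\ell$ that annihilates one vector $*$ and is at least 1 on the orthogonal complement. Let $Q=\operatorname{div}E$ and $B=\operatorname{curl}\theta$. The link model is

$$
H=H_G+\sum_\ell\,(T_\ell+u_\ell+N_\ell)+\sum_Xw_X ,
\tag{3}
$$

where

$$
\begin{aligned}
H_G&=\sum_{v\ \rm cell}Q_v^2+\sum_{v\ \rm face}\mathbb 1(Q_v\ne0), & u_\ell&=\min(1,|E_\ell|/S),\\
T_\ell&=-\sum_m t_m\,|m+1,*\rangle\langle m,*|+{\rm H.c.}, & t_m&=t\max\Big(0,\,1-\frac{|2m+1|}{2S+1}\Big).
\end{aligned}
$$

Here $S$ is a positive integer, and $X$ runs over single links and pairs of links, at distance $d_X$. The terms $w_X$ contain all errors, including the tails. With $N_X=\sum_{\ell\in X}N_\ell$, they obey

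$$
\|w_X\|_X\equiv\big\|(1+N_X)^{-1/2}w_X(1+N_X)^{-1/2}\big\|\le\eta\,(1+d_X)^{-6}.
\tag{4}
$$

In particular, $\|w_X\|\le C_*(1+d_X)^{-6}$.

Given any $t_0$, $\Gamma$, $S$, and $\eta$, Appendices A and B construct an array with the following two properties. They hold throughout the window, with $t=t_0\Omega/\Omega_0$.

*Exact embedding.* Let $\Pi_\ell$ project onto the span of $|0\rangle\otimes\mathcal K$ and the states $|m,*\rangle$ with $|m|\le S$. Each $\Pi_\ell$ commutes with $H$. Up to a constant, $H_{\rm ryd}$ is the restriction of $H$ to the range of $\Pi=\prod_\ell\Pi_\ell$, which we call the physical space.

*Chessboard bound.* Tile the torus with blocks of $2\times2\times2$ cells, in any of the eight ways. Let the $W_b$ be the mirror images of a bounded real symmetric operator on one block. Then, for any set $\mathcal B$ of blocks,

$$
\bar H\ge\sum_{{\rm all}\ b}(W_b-\delta)\quad\Longrightarrow\quad \bar H\ge\sum_{b\in\mathcal B}(W_b-\delta).
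\tag{5}
$$

Here and below $E_0=\inf\operatorname{spec}H$. We show in Sec. III B that it is attained in the physical space.

### C. Relation to previous work

The model (3) is a truncated rotor model of the type introduced in Refs. [1,2]. Domain-wall encodings have been used in optimization and in quantum simulation, including with Rydberg atoms [11]. The robustness of the photon has been attributed to emergent one-form symmetries [12], and in field theory a mixed anomaly between two conserved currents forces a massless mode [13]. Reference [14] used decoders to identify emergent $\mathbb Z_2$ one-form symmetries. We use decoders to construct both conserved $U(1)$ fields in a gapless ground state. The cluster counting follows threshold proofs for error correction [15], and the last step combines Feynman's single-mode bound with an uncertainty relation [16].

## III. Binding of charges and monopoles

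We take $t$ small, $S\ge t^{-10}$, and $\eta\le t^9$. Further conditions on $S$ and $\eta$ appear in Sec. III C.

### A. Ring exchange and the energy density

We begin with $H_\infty=H_G-2t\sum_\ell\cos\theta_\ell$ and perform a local Schrieffer–Wolff transformation [17] to eighth order. Since $H_G$ is a sum of commuting local terms with integer spectra, each step preserves locality and boundedness. Taylor's formula gives

$$
e^{\mathcal S}H_\infty e^{-\mathcal S}=H_G+\sum_Yh_Y+O(t^9L^3)
$$

in operator norm. The anti-Hermitian generator $\mathcal S$ and the sum $\sum_Y h_Y$ have finite range and local strength $O(t)$. Each $h_Y$ commutes with $H_G$. All terms are products of functions of $Q$ and at most eight shifts $e^{\pm i\theta}$, so they commute with every $B_p$.

On states with no charge in its support $Y$, the term $h_Y$ equals a combination $f_Y$ of closed-loop shifts. Hence $\pm(h_Y-f_Y)\le Ct\sum_{v\in Y}\mathbb 1(Q_v\neq0)$, and $H_G$ dominates the sum of these differences. The only nonzero closed loops of at most eight links are plaquettes, so

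$$
\sum_Yf_Y=e_\infty L^3+K\sum_p(1-\cos B_p),\qquad K=2t^8\sum_{\rm orders}\ \prod_{j=1}^7\frac1{\mathcal E_j}>0 .
$$

The last sum runs over the $8!$ orders of the hops around a plaquette, and the $\mathcal E_j>0$ are the intermediate values of $H_G$. Therefore

$$
H_\infty\ge(e_\infty-Ct^9)L^3+K\sum_p(1-\cos B_p).
\tag{6}
$$

Next, the definition of $t_m$ gives $\pm(T_\ell+2t\cos\theta_\ell)\le2t(u_\ell+N_\ell+1/S)$. With Eq. (4), this yields

$$
\tfrac12\sum_\ell(u_\ell+N_\ell)-Ct^9L^3\le H-H_\infty\le2\sum_\ell(u_\ell+N_\ell)+Ct^9L^3.
\tag{7}
$$

For an upper bound on $E_0$, let $E=\sum_pn_p\,\partial p$, with independent $n_p$ uniform on $\{0,\dots,\lceil1/t\rceil\}$. Let $\psi_0$ be the square root of the law of $E$, with all labels equal to $*$. This state has no charges and satisfies $|E_\ell|\le C/t$. Shifting one $n_p$ by 1 changes the law by at most $t$ in total variation, so the expectation of $\cos B_p$ is at least $1-t$.

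Since $\|[\mathcal S,E_\ell]\|\le C$, the expectation of $u_\ell$ in $e^{-\mathcal S}\psi_0$ is at most $C/(tS)$. This trial state gives $E_0\le(e_\infty+Ct^9)L^3$. The state with all $E_\ell=0$ also gives $E_0\le C\eta L^3$. Combining these with Eqs. (6) and (7),

$$
\bar H\ge K\sum_p(1-\cos B_p)+\tfrac12\sum_\ell(u_\ell+N_\ell)-Ct^9L^3,\qquad \bar H\ge H_G-CtL^3.
\tag{8}
$$

### B. Local energy cost of defects

The errors in Eq. (8) are extensive, and Eq. (5) makes them local. Every link lies in a block of every tiling. Every plaquette and every vertex lies inside a block of at least one tiling, so for these we average over the eight tilings. For any set $A$ of links, plaquettes, or vertices, respectively, we obtain

$$
\bar H\ge\tfrac12\sum_{\ell\in A}(u_\ell+N_\ell)-Ct^9|A|,
\tag{9}
$$

$$
\bar H\ge\frac K8\sum_{p\in A}(1-\cos B_p-Ct),\qquad
\bar H\ge\frac18\sum_{v\in A}\big[\mathbb 1(Q_v\ne0)-Ct\big].
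\tag{10}
$$

Equation (9) has two consequences. First, $u_\ell+N_\ell\ge1$ on the kernel of $\Pi_\ell$. Thus

$$
\bar H\ge\tfrac14(1-\Pi),
\tag{11}
$$

and the ground state of $H$ is the Rydberg ground state $\psi$.

Second, let $Y=\sum_Xy_X$, where every $X$ meets a given set of $n$ links and $\|y_X\|_X\le\beta(1+d_X)^{-6}$. The $y_X$ need not be Hermitian or supported on $X$. The quadratic form of $Y$ is bounded in modulus by that of $C\beta(n+\sum_\ell c_\ell N_\ell)$, with $0\le c_\ell\le1$ and $\sum_\ell c_\ell\le Cn$. Integrating Eq. (9) over the level sets of $c_\ell$ gives

$$
|\langle\phi|Y|\phi\rangle|\le C\beta\,\langle\phi|(\bar H+n)|\phi\rangle .
\tag{12}
$$

### C. Defect histories

A low density of defects would not exclude a dilute condensate. We therefore follow the defects in imaginary time. We use slices $n=0,\dots,M$ separated by a step $\tau$, where $n=0$ is the present and $M=100L^3$. Charges and monopoles are treated in two separate expansions.

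*Charges.* A history is a sequence $E(0),\dots,E(M)$. For a function $\Phi$ of the history, define $\Psi[\Phi]$ by inserting the projectors onto these values into $e^{-M\tau\bar H}\psi$ and summing with weight $\Phi$. For $n<M$, define the spatial and temporal *mark functions*

$$
\mathbb 1\big(Q_v(n)\ne0\big),\qquad \mathbb 1\big(E_\ell(n)\ne E_\ell(n+1)\big).
$$

*Monopoles.* A history consists of angles $\theta_\ell(n)$ and auxiliary vertex angles $\vartheta_v(n)$. Let $H(\rho)$ be $H$ with $Q$ replaced by $Q+\rho$ in $H_G$ only. Define $\Psi$ on Fourier modes by

$$
\Psi\Big[e^{i\sum_n[J_n\cdot\theta(n)+\rho_n\cdot\vartheta(n)]}\Big]
=e^{iJ_0\cdot\theta}e^{-\tau[H(\rho_0)-E_0]}e^{iJ_1\cdot\theta}\cdots e^{iJ_M\cdot\theta}\psi ,
\tag{13}
$$

and extend it linearly to smooth $\Phi$. The series converges because $H(\rho)$ is bounded below uniformly in $\rho$.

Write $[x]\in(-\pi,\pi]$ for an angle reduced modulo $2\pi$. Fix a smooth periodic function $0\le\Theta\le1$ that vanishes for $|[x]|\le\pi/20$ and equals 1 for $|[x]|\ge\pi/10$. The mark functions are

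$$
\Theta\big(B_p(n)\big),\qquad\Theta\big(\varphi_\ell(n)\big),\qquad \varphi(n)=\theta(n)-\theta(n+1)-\operatorname{grad}\vartheta(n).
$$

In either expansion, denote the mark functions by $\Theta_a$. For a set $\mathcal M$ of marks, put

$$
\Phi_{\mathcal M}=\prod_{a\in\mathcal M}\Theta_a\prod_{a\notin\mathcal M}(1-\Theta_a),\qquad\psi_{\mathcal M}=\Psi[\Phi_{\mathcal M}].
$$

Then $\sum_{\mathcal M}\psi_{\mathcal M}=\Psi[1]=\psi$. Moreover, $\psi_{\mathcal M}$ is supported on present configurations that extend to a history with $\Phi_{\mathcal M}\ne0$. For monopoles, this follows by summing over $J_0$ first in Eq. (13). No positivity of weights is needed.

**Lemma 1.** Let $\varepsilon>0$. If $t$ is small enough, and then $S$ large and $\eta$ small enough, there is a step $\tau$ for each expansion such that every set $\mathcal A$ of marks obeys

$$
\Big\|\sum_{\mathcal M\supseteq\mathcal A}\psi_{\mathcal M}\Big\|\le\varepsilon^{|\mathcal A|}.
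\tag{14}
$$

*Proof.* The sum equals $\Psi[\prod_{a\in\mathcal A}\Theta_a]$. Each temporal mark function is the Fourier transform of a finite measure $\mu$ of total mass zero. For charges, $\mu$ is a point mass at 0 minus the uniform measure on the circle, and we set $U_m=e^{im\cdot E}$. For monopoles, $\mu$ is given by the Fourier coefficients of $\Theta$, and we set $U_m=e^{im\cdot\theta}$.

The sum is then a product of operators applied to $\psi$, one for each time step. A step with spatial marks $A$ and temporal marks $A'$ contributes

$$
\mathcal X=\prod_{a\in A}\Theta_a\int\prod_{\ell\in A'}\mu(dm_\ell)\,e^{-\tau(H_m-E_0)},\qquad H_m=H_G+U_m(H-H_G)U_m^\dagger .
$$

For monopoles we used $U_mH(\operatorname{div}m)U_m^\dagger=H_m$. It suffices to show that $\|\mathcal X\|\le\varepsilon^{|A|+|A'|}$.

Write $H_m-H=\sum_{\ell\in A'}d_\ell+\sum_{X\cap A'\ne\emptyset}y_X$, where $d_\ell$ is the change in $T_\ell+u_\ell$ and $y_X$ is the change in $w_X$. We have $\|y_X\|_X\le2\eta(1+d_X)^{-6}$ and $\|d_\ell\|\le\Delta(m_\ell)$, with

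$$
\Delta(m)=Ct\ \ \text{(charges)},\qquad \Delta(m)=C\min(1,|m|/S)\ \ \text{(monopoles)}.
$$

Introduce complex variables $z_\ell$ and replace $H_m-H$ by

$$
Y(z)=\sum_{\ell\in A'}z_\ell d_\ell+\sum_X\Big(\prod_{\ell\in X\cap A'}z_\ell\Big)y_X .
$$

The resulting $\mathcal X(z)$ is entire. It vanishes when any $z_\ell=0$, because the integrand then does not depend on $m_\ell$. For $R>1$, the Schwarz lemma gives

$$
\|\mathcal X\|\le R^{-|A'|}\sup_{|z_\ell|=R}\|\mathcal X(z)\|.
\tag{15}
$$

For the spatial marks we use an exponential weight, as in Ref. [18]. Let $G=\sum_{v\in A}\mathbb 1(Q_v\ne0)$ and $\kappa=1/8$ for charges. Let $G=\sum_{p\in A}(1-\cos B_p)$ and $\kappa=K/8$ for monopoles. In both cases $\bar H\ge\kappa(G-Ct|A|)$ by Eq. (10). For $\lambda>0$, set $\tau=2\lambda/\kappa$ and

$$
\phi(s)=e^{s\kappa G/2}e^{-s[\bar H+Y(z)]}\phi(0),\qquad0\le s\le\tau .
$$

The operator $G$ commutes with $H_G$ and $N_\ell$, and each link enters at most four of its commuting terms. Conjugation by $e^{s\kappa G/2}$ therefore multiplies the norms of $w_X$, $y_X$, and $d_\ell$ by at most a constant $C_\lambda$. It affects only terms that touch $A$, and it changes $T_\ell+u_\ell$ by at most $C_\lambda\|[G,T_\ell+u_\ell]\|\le C_\lambda\Delta(1)$.

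Apply Eq. (12) to the changes in $w_X$ and to the conjugated $y_X$. For small $\eta$, the resulting multiple of $\bar H$ is at most $\bar H/2$. The other half of $\bar H$ absorbs the term $\kappa G/2$ in $d\phi/ds$. Integrating the inequality for $d\ln\|\phi\|/ds$ gives

$$
\ln\big\|e^{\lambda G}e^{-\tau[\bar H+Y(z)]}\big\|\le C\lambda t|A|+\tau C_{\lambda,R}\Big\{[\Delta(1)+\eta]|A|+\sum_{\ell\in A'}[\Delta(m_\ell)+\eta]\Big\}.
\tag{16}
$$

Fix $\lambda$ and $R$. For charges, $\tau=16\lambda$, so all coefficients in Eq. (16) are small when $t$ and $\eta$ are. For monopoles, first fix $t$ with $C\lambda t\le1$, and then let $S\to\infty$ and $\eta\to0$. By dominated convergence, $\int|\mu|(dm)\,e^{\tau C_{\lambda,R}\Delta(m)}$ tends to the total variation of $\mu$.

Finally, $\prod_{a\in A}\Theta_a\le e^{-c\lambda|A|}e^{\lambda G}$ as commuting functions. Equations (15) and (16) give

$$
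\|\mathcal X\|\le(Ce^{-c\lambda})^{|A|}(C/R)^{|A'|}.
$$

Choosing $\lambda$ and $R$ large at the outset proves the lemma. ∎

Since $\tau$ is bounded for $t\in[t_0/\Gamma,t_0]$, one choice of $S$ and $\eta$ serves the whole window. The value of $\varepsilon$ needed below is an absolute constant, and it fixes $t_0$.

## IV. Signatures of the quantum spin liquid

### A. Divergence-free fields

We again treat both defects at once. Each is the divergence $q=\operatorname{div}F$ of a field on the bonds $e$ of a graph.

For charges, $F=E$, and the current is $j(n)=E(n)-E(n+1)$. For monopoles, the graph is the dual cubic lattice and

$$
F_p=[B_p(\theta+\xi)],\qquad j(n)=F(n)-F(n+1)-\operatorname{curl}[\varphi(n)].
$$

Here $\xi$ is a fixed shift with $|\xi_\ell|\le\pi/80$, which we will use for smoothing. In both cases,

$$
q(n)-q(n+1)=\operatorname{div}j(n).
\tag{17}
$$

We measure space-time distance in the maximum norm. On a history with $\Phi_{\mathcal M}\ne0$, every nonzero $q_x(n)$ with $n\le M-1$, and every nonzero $j_e(n)$ with $n\le M-2$, lies within distance 2 of a mark. For monopoles, this holds because $q$ and $j$ are multiples of $2\pi$, while the unmarked angles that enter them sum to less than $2\pi$.

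We now define a decoder. Give the bonds independent costs, uniform in $[1,2]$. For a set $D$ of sites, let $P^D$ be the real flow with $\operatorname{div}P^D=q$ on $D$ whose support has the smallest total cost.

Almost surely the optimal support is unique. It is a forest once the sites outside $D$ are identified, since pushing flow around a cycle could remove a bond. Thus $P^D$ is unique, depends only on $q$ in $D$, and satisfies $|P_e^D|\le\sum_{x\in D}|q_x|$.

Let $D_r$ be the set of sites at distance less than $r$ from a bond $e$. Then $P^{D_0}=0$, and $D_r$ is the whole torus for large $r$.

**Lemma 2.** For any $\zeta>0$, Eq. (14) with sufficiently small $\varepsilon$ implies

$$
\big\|\mathbb 1\big(P_e^{D_{r+1}}\ne P_e^{D_r}\big)\psi\big\|\le\zeta^{r+1},
\tag{18}
$$

uniformly in $L$, $\xi$, and almost all costs.

*Proof.* Write $P$ and $P'$ for the two flows, and consider a history with $\Phi_{\mathcal M}\ne0$ and $P_e\ne P'_e$. Place the bonds of both supports at time 0 and add the marks of $\mathcal M$. Call two of these objects adjacent if they are within distance 10, and let $\mathcal C$ be the component containing $e$.

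Assign each nonzero $q$ or $j$ to the component of its nearby marks. All nonzero terms in any one instance of Eq. (17), or of $\operatorname{div}P=q$, belong to the same component. These equations therefore hold separately for the parts $q_{\mathcal C}$, $j_{\mathcal C}$, and $P_{\mathcal C}$, and likewise for $P'_{\mathcal C}$.

We first show that marks make up a fraction at least $c$ of $\mathcal C$. If $\mathcal C$ reaches time $M-3$, it has more marks than the torus has bonds. Otherwise, $P^0=\sum_{n\le M-2}j_{\mathcal C}(n)$ has divergence $q_{\mathcal C}(0)$ and uses at most $C$ bonds per mark of $\mathcal C$. The flow $P-P_{\mathcal C}+P^0$ is admissible, so minimality gives $|\operatorname{supp}P_{\mathcal C}|\le2|\operatorname{supp}P^0|$. The same holds for $P'$, which proves the claim.

Next, $|\mathcal C|\ge c(r+1)$. Indeed, if $\mathcal C$ lay within distance $r-3$ of $e$, then $P_{\mathcal C}$ and $P'_{\mathcal C}$ would have the same divergence everywhere. Either could replace the other, so minimality and uniqueness would give $P_e=P'_e$.

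Now fix a connected set $\mathcal C$ with these two properties. The event that it is the component of $e$ is the product of a condition on the present configuration and a condition on $\mathcal M$. The former is a projector. The latter requires the marks of $\mathcal C$ to be present and at most $C|\mathcal C|$ neighboring marks to be absent. By inclusion–exclusion and Eq. (14), the corresponding sum of the $\psi_{\mathcal M}$ has norm at most $\varepsilon^{c|\mathcal C|}(1+\varepsilon)^{C|\mathcal C|}$.

At most $C^n$ connected sets of size $n$ contain $e$. The left side of Eq. (18) is thus at most $\sum_{n\ge c(r+1)}(C\varepsilon^c)^n$. ∎

Let $P$ now be the decoded flow on the whole torus, and define

$$
\tilde E=E-\overline{P},\qquad \tilde B=\overline{[B(\theta+\xi)]-P},
\tag{19}
$$

using the charge decoder in the first formula and the monopole decoder in the second. The bar averages over the costs and over independent $\xi_\ell$ with a fixed smooth density supported in $[-\pi/80,\pi/80]$.

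Both fields are periodic and exactly divergence-free. They satisfy Eq. (2), with $\tilde E$ restricted to the physical space, by Lemma 2 and the identity $P_e=\sum_r(P_e^{D_{r+1}}-P_e^{D_r})$. The fields in the theorem are the compressions $\Pi\tilde E\Pi$ and $\Pi\tilde B\Pi$, which inherit these properties. For now we keep the uncompressed fields.

### B. Commutator of the fields

The components of $\tilde E$ commute with each other, as do those of $\tilde B$. Moreover, $\tilde B$ depends only on the fluxes $B_p$, so it commutes with every function of the charges. Hence

$$
\langle[\tilde B_p,\tilde E_\ell]\rangle=i\Big\langle\frac{\partial\tilde B_p}{\partial\theta_\ell}\Big\rangle\equiv i\,(\operatorname{curl}_{p\ell}+\gamma_{p\ell}).
$$

To bound $\gamma$, move the derivative onto the density of $\xi_\ell$. The derivative of the first term of $\tilde B_p$ is bounded, vanishes for $\ell\notin\partial p$, and equals $\operatorname{curl}_{p\ell}$ unless $|[B_p]|\ge\pi/2$. That event has probability at most $\varepsilon^2$ by Eq. (14).

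Since $|q_x|\le6\pi$ for monopoles, the $r$th increment of $P_p$ contributes at most $C(r+1)^3\zeta^{r+1}$, and only for links within distance $r+C$. Therefore

$$
\sum_\ell(1+|\mathbf x_\ell-\mathbf x_p|)\,|\gamma_{p\ell}|\le C(\varepsilon+\zeta),
\tag{20}
$$

with a constant that does not depend on the array.

Let $\mathbf l_\ell$ be the oriented link vectors and $\mathbf n_p$ the unit plaquette normals. Define

$$
E_{\mathbf a}=L^{-3/2}\sum_\ell(\mathbf a\cdot\mathbf l_\ell)e^{i\mathbf k\cdot\mathbf x_\ell}\tilde E_\ell,\qquad
B_{\mathbf b}=L^{-3/2}\sum_p(\mathbf b\cdot\mathbf n_p)e^{i\mathbf k\cdot\mathbf x_p}\tilde B_p .
$$

A constant vector potential changes no flux, so $\sum_\ell\gamma_{p\ell}\,\mathbf a\cdot\mathbf l_\ell=0$. By Eq. (20), $\gamma$ then contributes at most $C(\varepsilon+\zeta)|\mathbf k||\mathbf a||\mathbf b|$ to the commutator. The lattice curl gives $i\mathbf k\times\mathbf a+O(k^2|\mathbf a|)$. We fix $\zeta$, $\varepsilon$, and $k_*$ so small that

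$$
\big|\langle[B_{\mathbf b}^\dagger,E_{\mathbf a}]\rangle+\mathbf b^*\cdot(\mathbf k\times\mathbf a)\big|\le\tfrac12|\mathbf k||\mathbf a||\mathbf b|\qquad(|\mathbf k|\le k_*).
\tag{21}
$$

### C. Oscillator strengths

For either field $\tilde F$, let $\mathcal D_{ee'}=\langle[\tilde F_e,[H,\tilde F_{e'}]]\rangle$. This kernel is real, symmetric, positive semidefinite, and divergence-free in each index. It also obeys

$$
|\mathcal D_{ee'}|\le C_*(1+|\mathbf x_e-\mathbf x_{e'}|)^{-6}.
\tag{22}
$$

To see this, expand both fields as in Eq. (2). The expectation of a double commutator is symmetric in the two operators, so we may consider $\langle[O_r,[H,O'_{r'}]]\rangle$ with $r\ge r'$. The term $H_G$ commutes with $O'_{r'}$. Let $Z$ be the sum of the remaining terms of $[H,O'_{r'}]$ that overlap $O_r$. Its norm is at most a polynomial in $r$ times the right side of Eq. (22). The bound $|\langle[O_r,Z]\rangle|\le2\|O_r\psi\|\|Z\|$ is then summable over $r$ and $r'$.

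Now restrict $\mathcal D$ to the bonds parallel to one axis, oriented in the same direction. A divergence-free field has the same flux through all planes normal to that axis. We may thus evaluate $\sum_{e'}\mathcal D_{ee'}$ using only planes at distance at least $L/4$ from $e$, which gives $O(L^{-2})$. Also,

$$
\sum_{e'}|\mathcal D_{ee'}|\,[1-\cos\mathbf k\cdot(\mathbf x_e-\mathbf x_{e'})]\le C_*k^2 .
$$

Since $|\mathbf k|\ge2\pi/L$, both contributions are $O(k^2)$. Positivity extends the bound to any polarization:

$$
\|\bar H^{1/2}O\psi\|^2+\|\bar H^{1/2}O^\dagger\psi\|^2=\langle[O^\dagger,[H,O]]\rangle\le C_*k^2|\mathbf a|^2,\qquad O=E_{\mathbf a},\ B_{\mathbf a}.
\tag{23}
$$

### D. Photons, pinch points, and correlators

For $\mathbf a\perp\mathbf k$, set $\mathbf b=-\hat{\mathbf k}\times\mathbf a$ and $O_{\mathbf a}=E_{\mathbf a}+B_{\mathbf b}$. Equation (21) gives

$$
\|O_{\mathbf a}\psi\|^2\ge\langle[O_{\mathbf a}^\dagger,O_{\mathbf a}]\rangle=2\operatorname{Re}\langle[B_{\mathbf b}^\dagger,E_{\mathbf a}]\rangle\ge|\mathbf k||\mathbf a|^2 .
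$$

By Eqs. (11) and (23), the unphysical part of $O_{\mathbf a}\psi$ has squared norm $O(k^2|\mathbf a|^2)$. After reducing $k_*$, we have

$$
\|\Pi O_{\mathbf a}\psi\|^2\ge\tfrac12|\mathbf k||\mathbf a|^2,\qquad\|\bar H^{1/2}\Pi O_{\mathbf a}\psi\|^2\le C_*k^2|\mathbf a|^2 .
\tag{24}
$$

These vectors form a two-dimensional space of physical states with the same nonzero crystal momentum. Every state in it has mean excitation energy at most $2C_*|\mathbf k|$. The min–max principle proves part 1 of the theorem.

The static susceptibility is $\chi(O)=\langle O^\dagger\bar H^{-1}O\rangle+\langle O\bar H^{-1}O^\dagger\rangle$. The Cauchy–Schwarz inequality gives

$$
|\langle[B_{\mathbf b}^\dagger,E_{\mathbf a}]\rangle|^2\le\chi(E_{\mathbf a})\,\langle[B_{\mathbf b}^\dagger,[H,B_{\mathbf b}]]\rangle ,
$$

and the same inequality with the fields exchanged. Compressing $B_{\mathbf b}$ does not change the left side, because $\tilde E$ commutes with $\Pi$. Equations (21) and (23) then bound both transverse susceptibilities below by $c_*|\mathbf a|^2$. This proves part 2.

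Finally, suppose that both correlators were $O(r^{-4-\alpha})$, where we may take $0<\alpha<1$. They are real, symmetric, positive semidefinite, divergence-free kernels. The argument of Sec. IV C then bounds their Fourier transforms by $C_*|\mathbf k|^{1+\alpha}$. This contradicts the first inequality in Eq. (24) for $|\mathbf k|=2\pi/L\to0$, which proves part 3.

## V. Discussion

We have proved that a three-dimensional Rydberg array can have emergent photons in its true ground state, with the full van der Waals interaction. The estimated window of Ref. [6] spans a factor of about 1.25 in $\Omega$. Ours spans any prescribed factor, provided the detunings are varied together with the drive. The proof uses only the embedding and Eqs. (4) and (5). It therefore survives small changes of the positions and fields in one cell, copied to the others by reflection.

The result has limits. The array needs exact mirror symmetry, precise local detunings, and far more atoms per cell than an experiment could use. It does not settle the phase diagram of the pyrochlore array, and we have not located the confinement or Higgs transitions. Our bounds are also one-sided. We have not proved a linear lower bound on the photon energy or the exact $1/r^4$ asymptotics, nor excluded conventional order coexisting with the photons.

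Mirror symmetry enters only in passing from Eq. (8) to Eqs. (9) and (10). Another proof of these local inequalities would extend the argument to other lattices and to perturbations with no symmetry.

## References

[1] O. I. Motrunich and T. Senthil, Phys. Rev. Lett. **89**, 277004 (2002).

[2] M. Hermele, M. P. A. Fisher, and L. Balents, Phys. Rev. B **69**, 064404 (2004).

[3] N. Shannon, O. Sikora, F. Pollmann, K. Penc, and P. Fulde, Phys. Rev. Lett. **108**, 067204 (2012).

[4] Y. Iqbal and R. Thomale, arXiv:2607.03352.

[5] A. H. Guth, Phys. Rev. D **21**, 2291 (1980); J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 411 (1982).

[6] J. Shah, G. Nambiar, A. V. Gorshkov, and V. Galitski, *Quantum spin ice in three-dimensional Rydberg atom arrays*, arXiv:2301.04657.

[7] P. Emonts and S. Wessel, Phys. Rev. B **98**, 174433 (2018).

[8] J. Wang, C. Liu, Y.-C. Wang, and Z. Yan, arXiv:2502.00836.

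[9] Z. Zeng, G. Giudici, and H. Pichler, arXiv:2402.10651.

[10] T. F. Maier, H. P. Büchler, and N. Lang, PRX Quantum **6**, 030340 (2025); S. Fell, T. F. Maier, H. P. Büchler, and N. Lang, arXiv:2609.39475.

[11] N. Chancellor, Quantum Sci. Technol. **4**, 045004 (2019); A. Lerose, arXiv:2409.14544; M. Werner and A. García-Sáez, arXiv:2610.10357.

[12] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. D. Pace and X.-G. Wen, arXiv:2301.05261.

[13] L. V. Delacrétaz, D. M. Hofman, and G. Mathys, SciPost Phys. **8**, 047 (2020).

[14] A. M. Somoza, P. Serna, and A. Nahum, Phys. Rev. X **11**, 041008 (2021); Y.-J. Liu, W.-T. Xu, F. Pollmann, and M. Knap, arXiv:2502.17572.

[15] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. **43**, 4452 (2002); A. A. Kovalev and L. P. Pryadko, Phys. Rev. A **87**, 020304 (2013).

[16] R. P. Feynman, Phys. Rev. **94**, 262 (1954); L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

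[17] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[20] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

## Appendix A: Construction of the array

In this appendix, we derive the embedding and Eq. (4). Up to a constant and the sign of the drive, Eq. (1) is

$$
H_{\rm ryd}=J\sum_{i<j}\frac{\sigma^z_i\sigma^z_j}{|\mathbf x_i-\mathbf x_j|^6}-\sum_ih_i\sigma_i^z-g\sum_i\sigma_i^x ,
$$

with $J=C_6/4$, $g=\Omega/2$, and $h_i=\delta_i/2-J\sum_{j\ne i}|\mathbf x_i-\mathbf x_j|^{-6}$. The fields $h_i$ are free. So is $J$, since choosing it amounts to choosing the energy unit in Eq. (3).

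We specify one cell and fill space by reflecting it in its faces, reversing $h_i$ at each reflection. Each reflection combined with $\sigma^z\to-\sigma^z$ is then a symmetry, and we use it to carry all definitions to the other cells.

We choose the parameters in this order: a small $J$, the shapes of the wires, a large number $\Lambda$, and a small atomic spacing $a_0$. Constants in this appendix may depend on $t_0$, $\Gamma$, $S$, and earlier choices, but not on $L$.

### 1. Geometry

Each of the six wires passes through $2S+1$ consecutive groups of points, called nodes. The groups are labeled $m=-S,\dots,S$, and each has $\nu=5(2S+1)+1$ nodes. One is a face node. The others correspond to the pairs $(\ell',m')$, where $\ell'$ is another wire of the cell. Every node carries a sign.

The node of $(\ell,m)$ for $(\ell',m')$ is the partner of the node of $(\ell',m')$ for $(\ell,m)$. If $mm'\ne0$, place the two partners at a distance $d$ with

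$$
J/d^6=2\nu^2|mm'|,
$$

and give them signs whose product is $\operatorname{sgn}(mm')$. Place each face node at distance $d/2$ from the face belonging to its link, with $J/d^6=\nu^2$. Its partner is its mirror image, which has the opposite sign.

Put the midpoints of these pairs, the remaining nodes, and the wire ends at distinct points that do not depend on $J$. The midpoints of face pairs lie in the interiors of faces, and the other points lie in the open cell. All other distances among nodes and ends then stay bounded below as $J\to0$.

In three dimensions, we can draw six disjoint smooth embedded arcs in the open cell through the nodes in the prescribed order. Put atoms along each arc at arclength spacing $a_0$.

### 2. A single wire

Consider a wire of $n=O(1/a_0)$ atoms. Let $s_i=(-1)^i\sigma_i^z$, and set $s_0=1$ and $s_{n+1}=-1$. Bond $x\in\{0,\dots,n\}$ carries a wall if $s_x\ne s_{x+1}$. The number $n_w$ of walls is odd. In the one-wall state $|x\rangle$, the two spins next to an interior wall both equal $(-1)^x$. We represent each node by a bond within distance $2a_0$ for which $(-1)^x$ is the sign of the node.

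Let $J_0=J/a_0^6$ and apply the end fields $-J_0s_1+J_0s_n$. Up to a constant, the Ising energy of the wire is then $2J_0n_w+\mathcal R$. At most $j$ pairs at separation $j$ straddle a given wall, and $2\sum_{j\ge2}j^{-5}<0.08$. Hence $|\mathcal R|\le0.1J_0n_w$ for small $a_0$.

Further fields can give the one-wall states any energies $U(x)$, up to a constant. Fields are linear in the spins, so they give walls at $x_1<x_2<\cdots$ the energy $U(x_1)-U(x_2)+\cdots$. Choose $U(x)=-\mathcal R(x)+U_1(x)$, with $U_1=o(J_0)$ specified below. Measured from $2J_0$, the state $|x\rangle$ then has energy $U_1(x)$, and every state with $n_w\ge3$ has energy at least $3J_0$.

Set $g_0=\Omega_0/2=\Lambda^2/a_0^2$. The drive has norm $O(a_0^{-3})$, so the block of the wire Hamiltonian with $n_w\ge3$ is at least $2J_0$. We define $N_\ell$ on these states to be that block.

A one-wall state is connected to at most $n$ three-wall states, and a three-wall state to at most two one-wall states. The off-diagonal block therefore has norm at most $g\sqrt{2n}$. Its contribution to Eq. (4) is $O(g\sqrt{n/J_0})=O(a_0^{1/2})$.

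On the one-wall states, the drive is a nearest-neighbor hopping $-g$. For a positive function $\phi_x$, extended by zero beyond the ends, choose

$$
U_1(x)=g\,\frac{\phi_{x-1}+\phi_{x+1}}{\phi_x}+U_2(x).
$$

Here $U_2=m^2+|m|/S-t_m-t_{m-1}$ on the nodes of group $m$, and $U_2=0$ elsewhere. Apart from $U_2$, the wave function $\phi_xf_x$ has energy

$$
\mathcal E(f)=\sum_xg\,\phi_x\phi_{x+1}|f_{x+1}-f_x|^2 .
$$

This is the energy of a resistor chain with conductances $g\phi_x\phi_{x+1}$.

Take $\phi=\nu^{-1/2}$ on the nodes and a constant $\phi_s$ on the $n_s$ bonds of each segment between them. Choose $\phi_s$ so that, at $g=g_0$, the series conductance $c_s$ of the segment is $\Lambda$ within a group and $t_m$ between groups $m$ and $m+1$. On the two end segments take $\phi_s^2=n_s/g_0$, which corresponds to $c_s\simeq1$.

For small $a_0$ we have $\phi_s^2\simeq c_sn_s/g_0$. Hence

$$
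n_s\phi_s^2=O(c_s/\Lambda^2),\qquad U_1=O(a_0^{-5/2})=o(J_0).
\tag{A1}
$$

We keep $\phi$ fixed as $g$ varies. Then $t=t_0g/g_0$, and the fields are affine in $g$.

Write $f$ as the harmonic interpolation of its values on the nodes, constant on the end segments, plus a remainder $f'$ that vanishes on the nodes. Then

$$
\mathcal E(f)=\sum_sc_s|\Delta_sf|^2+\mathcal E(f'),
$$

where $\Delta_sf$ is the difference between consecutive nodes. Define $N_\ell$ on the one-wall states by $\mathcal E(f')$ plus the terms within groups. The terms between groups, and $U_2$, are bounded uniformly in $\Lambda$ and $a_0$.

The kernel $\mathcal L$ of $N_\ell$ consists of the interpolations that are constant on each group. By Eq. (A1), the segments carry weight $O(1/\Lambda)$. So $\mathcal L$ has a real orthonormal basis

$$
|m\rangle=\nu^{-1/2}\sum_{x\in\text{group }m}|x\rangle+O(\Lambda^{-1/2}).
\tag{A2}
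$$

The Cauchy–Schwarz inequality gives $|f'_x|^2\le C\mathcal E(f')/c_s$ on segment $s$, and so $\|\phi f'\|^2\le C\mathcal E(f')/\Lambda^2$. Differences within a group have conductance at least $\Lambda/\Gamma$. It follows that $N_\ell\ge c\Lambda$ on $\mathcal L^\perp$. In the basis (A2), the terms between groups together with $U_2$ converge to $E_\ell^2+u_\ell+T_\ell$ as $\Lambda\to\infty$.

### 3. Interactions between wires

Let $q_x=(\sigma^z_x+\sigma^z_{x+1})/2$, with $\sigma^z_0=\sigma^z_{n+1}=0$. In a one-wall state, $q_x$ is $\pm1$ at an interior wall, $\pm1/2$ at the ends, and zero elsewhere. For a function $F$ that is smooth along the arc, summation by parts gives

$$
\sum_i\sigma_i^zF(i)=\sum_xq_xF(x+\tfrac12)+O(na_0^2).
$$

Apply this in both variables to the interaction $I_{\ell\ell'}$ between two wires. On one-wall states, $I_{\ell\ell'}$ equals the $J/r^6$ interaction of the point charges $q_x$, up to $O(a_0)(1+d_X)^{-6}$. It is thus bounded uniformly in $\Lambda$ and $a_0$.

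By Eq. (A2) and the choice of distances, the compression of $I_{\ell\ell'}$ to $\mathcal L\otimes\mathcal L$ is

$$
\begin{cases}2E_\ell E_{\ell'}&\text{in the same cell},\\-\mathbb 1(E_\ell=E_{\ell'})&\text{for links meeting at a face},\\0&\text{otherwise},\end{cases}
\tag{A3}
$$

with error $[O(J)+O(\Lambda^{-1/2})+O(a_0)](1+d_X)^{-6}$. Together with $E_\ell^2$, these terms reproduce $H_G$ up to a constant.

If either wire has several walls, $I_{\ell\ell'}=O(a_0^{-2})(1+d_X)^{-6}$, while $N_X\ge2J_0$. Since $I_{\ell\ell'}$ conserves the number of walls, this part contributes $O(a_0^4)$ to $\eta$. The interaction of a wire with its own periodic images obeys the same estimates, with the last case of Eq. (A3).

### 4. Embedding

Let $\mathcal K=\mathbb C*\oplus\,\mathcal L^\perp$. Map $|m\rangle$ to $|m,*\rangle$ and $\mathcal L^\perp$ to $|0\rangle\otimes\mathcal L^\perp$, and extend the operators of each wire by zero.

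Let $w_\ell$ be the wire Hamiltonian minus $\Pi_\ell(E_\ell^2+u_\ell+T_\ell+N_\ell)$. For the three cases of Eq. (A3), let $w_{\ell\ell'}$ be

$$
I_{\ell\ell'}-2E_\ell E_{\ell'}\Pi_\ell\Pi_{\ell'},\qquad I_{\ell\ell'}+\mathbb 1(E_\ell=E_{\ell'},\,|E_\ell|\le S),\qquad I_{\ell\ell'} .
\tag{A4}
$$

Then $H$ commutes with each $\Pi_\ell$ and restricts to $H_{\rm ryd}$ plus a constant.

We have already estimated the parts of $w_X$ that grow as $a_0\to0$. The remaining part $w$ is bounded uniformly in $\Lambda$ and $a_0$. If $P_0$ projects onto the kernel of $N_X$, then

$$
\|w\|_X\le\|P_0wP_0\|+C\Lambda^{-1/2}\|w\| .
$$

Choosing $J$, then $\Lambda$, then $a_0$ gives Eq. (4) for any $\eta$, uniformly for $g\in[g_0/\Gamma,g_0]$.

## Appendix B: Chessboard bound

In this appendix, we derive Eq. (5) by reflection positivity [19]. Cut the torus along two opposite planes of cell faces, say $z=0$ and $z=L/2$. We use

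$$
\frac1{r^6}=\frac1{24}\int_0^\infty\mu^4\,\frac{e^{-\mu r}}r\,d\mu .
$$

Consider a point at height $z$ and the mirror image of a point at height $z'$, with $0<z,z'<L/2$. Each transverse Fourier component of the periodized Yukawa kernel between them is a positive multiple of $\cosh[\omega(L/2-z-z')]$, where $\omega^2=\mu^2+k_\perp^2$. This is a sum of two positive semidefinite rank-one kernels.

Our reflection reverses $\sigma^z$, so the van der Waals coupling across the cut has the form $-\sum_jV_j\otimes V_j$, with real symmetric $V_j$. By Eq. (A4), the only other terms of $H$ that cross the cut are

$$
-\sum_{|m|>S}\mathbb 1(E_\ell=m)\otimes\mathbb 1(E_{\ell'}=m),
$$

which have the same form.

For real self-adjoint $A$ and $A'$ that are bounded below, let $e(A,A')$ be the bottom of the spectrum of $A\otimes1+1\otimes A'-\sum_jV_j\otimes V_j$. Then [20]

$$
e(A,A')\ge\tfrac12\,[e(A,A)+e(A',A')].
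\tag{B1}
$$

To see this, regard a state as a Hilbert–Schmidt operator $\Xi$, and use $\Xi_1=(\Xi\Xi^\dagger)^{1/2}$ and $\Xi_2=(\Xi^\dagger\Xi)^{1/2}$ as trial states. They reproduce the expectations of $A$ and $A'$. The polar decomposition and the Cauchy–Schwarz inequality give $2|\operatorname{Tr}\Xi^\dagger V_j\Xi V_j|\le\sum_{i=1,2}\operatorname{Tr}(\Xi_iV_j)^2$.

For a set $\mathcal B$ of blocks, define

$$
F(\mathcal B)=\inf\operatorname{spec}\Big[\bar H-\sum_{b\in\mathcal B}(W_b-\delta)\Big].
$$

Since $L$ is a multiple of 4, Eq. (B1) applies to every pair of opposite block boundaries. It shows that $F(\mathcal B)$ is at least the mean of its values on the two sets obtained by keeping one half of $\mathcal B$ and reflecting it.

If $\mathcal B$ minimizes $F$, both reflected sets therefore minimize it too. Repeated reflections in the three directions lead to the empty set or to the set of all blocks. We have $F(\emptyset)=0$, and $F\ge0$ on the set of all blocks by the hypothesis of Eq. (5). Hence $F(\mathcal B)\ge0$ for every $\mathcal B$, which is Eq. (5).
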